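\documentclass[reqno, 10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}

\begin{document}
\title[An energy proof for the insulated conductivity problem]{A short energy proof of the optimal gradient estimate for the insulated conductivity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider harmonic functions in the gap between two insulators at distance $\varepsilon$ in $\bR^n$, $n\ge 3$. For a class of $C^{2,\gamma}$ inclusions containing all pairs of balls, Dong, Li, and Yang bounded the gradient by $C\varepsilon^{(\alpha-1)/2}$, where $\alpha$ is the positive root of $\alpha^2+(n-1)\alpha=n-2$, and showed that this rate is attained. We derive their pointwise estimate, in the same generality, from one first order differential inequality for the Dirichlet energy, applied around two different centers. We also give a short proof of the matching lower bound.
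\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Omega\subset\bR^n$ be a bounded $C^2$ domain. Let $D_1,D_2\subset\Omega$ be two relatively strictly convex $C^{2,\gamma}$ inclusions, $0<\gamma<1$, which stay away from $\partial\Omega$ and lie at distance $\varepsilon$ from each other. Put $\widetilde\Omega:=\Omega\setminus\overline{D_1\cup D_2}$. If the inclusions are insulators, the voltage potential with boundary value $\varphi\in C^2(\partial\Omega)$ solves
\begin{equation}\label{global}
\left\{
\begin{aligned}
\Delta u&=0 &&\text{in }\widetilde\Omega,\\
\partial_\nu u&=0 &&\text{on }\partial D_1\cup\partial D_2,\\
u&=\varphi &&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
where the unit normal $\nu$ points into the inclusions. One wants to know how large the electric field $|\nabla u|$ can be as $\varepsilon\to0$.

For two disks in the plane, Ammari, Kang, and Lim \cite{AKL} found the rate $\varepsilon^{-1/2}$. Bao, Li, and Yin \cite{BLY} showed that this is an upper bound in every dimension. For two unit balls in $\bR^3$, Yun \cite{Y} obtained the sharp rate $\varepsilon^{(\sqrt2-2)/2}$ on the shortest segment between them. Li and Yang \cite{LY} improved the exponent $-1/2$ in the whole gap for all $n\ge3$, and Weinkove \cite{We} gave an explicit improvement for balls when $n\ge4$. The optimal exponent was determined by Dong, Li, and Yang \cite{DLY}, whose result is the subject of this paper. For general strictly convex inclusions see \cite{DLY2,LZ}, and for a survey see \cite{DY}.

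The proof in \cite{DLY} averages $u$ across the gap. It treats the resulting degenerate equation by spherical harmonics, Moser iteration, and an iteration over dyadic scales. It then returns to $\nabla u$ through repeated reflections and the estimates of Li and Nirenberg \cite{LN}. Starting from the bound in \cite{BLY}, this procedure is repeated until the exponent becomes optimal. Two recent preprints propose proofs by the maximum principle. Ma \cite{Ma} constructs barriers for each spherical harmonic mode of $u$, and combines them with Moser's estimate and a Bernstein type estimate. The separation of variables there is carried out for axially symmetric boundaries. Chen \cite{Chen} treats two balls of equal radius in bispherical coordinates, estimating each mode and its gradient and then summing the series. The proof of the upper bound given below needs no symmetry, expansion, barrier, reflection, or iteration, and it uses no earlier estimate for narrow regions.

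We work in the setting of \cite{DLY}. Write $x=(x',x_n)$ with $x'\in\bR^{n-1}$. Near the origin, the boundaries of the inclusions are the graphs
\[
\Gamma_+=\Big\{x_n=\frac\varepsilon2+f(x'),\ |x'|<R_0\Big\},\qquad
\Gamma_-=\Big\{x_n=-\frac\varepsilon2+g(x'),\ |x'|<R_0\Big\}.
\]
Here $f,g\in C^{2,\gamma}$, $f>g$ for $0<|x'|<R_0$, and, for some $a>0$,
\begin{gather}
f(0')=g(0')=0,\qquad \nabla f(0')=\nabla g(0')=0,\label{fg0}\\
f(x')-g(x')=a|x'|^2+O(|x'|^{2+\gamma}).\label{fg1}
\end{gather}
By Taylor's formula, the constant in \eqref{fg1} is controlled by the $C^{2,\gamma}$ norms of $f$ and $g$. The assumptions imply that, for some $a_0\in(0,a]$,
\begin{equation}\label{fg2}
f(x')-g(x')\ge a_0|x'|^2\quad\text{for }|x'|\le R_0/2.
\end{equation}
For $0<r\le R_0$, let
\[
\Omega_r:=\Big\{x:\ -\frac\varepsilon2+g(x')<x_n<\frac\varepsilon2+f(x'),\ |x'|<r\Big\}.
\]
The local form of \eqref{global} is
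\begin{equation}\label{local}
\Delta u=0\quad\text{in }\Omega_{R_0},\qquad
\partial_\nu u=0\quad\text{on }\Gamma_+\cup\Gamma_-.
\end{equation}

We give new proofs of the following two theorems of \cite{DLY}.

\begin{theorem}\label{upper}
Let $n\ge3$ and $\varepsilon\in(0,1/4)$, let $f,g$ be as above, and let $u\in H^1(\Omega_{R_0})$ be a bounded solution of \eqref{local}. Then
\begin{equation}\label{goal}
|\nabla u(x)|\le C\|u\|_{L^\infty(\Omega_{R_0})}(\varepsilon+|x'|^2)^{\frac{\alpha-1}2}\quad\text{for all }x\in\Omega_{R_0/2},
\end{equation}
where
\begin{equation}\label{alpha}
\alpha:=\frac{-(n-1)+\sqrt{(n-1)^2+4(n-2)}}2\in(0,1).
\end{equation}
The constant $C$ depends only on $n$, $R_0$, $\gamma$, $a_0$, and an upper bound for $\|f\|_{C^{2,\gamma}}+\|g\|_{C^{2,\gamma}}$.
\end{theorem}

\begin{remark}
The statement in \cite{DLY} lists a lower bound for $a$ in place of $a_0$. Near the origin this makes no difference, since $f-g\ge a|x'|^2/2$ on a ball whose radius is controlled by the quantities listed there. Outside that ball, a quantitative lower bound for $f-g$ excludes a second point of near contact. Such a bound is implicit in \cite{DLY}, in the uniform ellipticity of the flattened equations, and \eqref{fg2} only gives it a name.
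\end{remark}

Together with the usual estimates away from the gap, Theorem \ref{upper} gives $\|\nabla u\|_{L^\infty(\widetilde\Omega)}\le C\|\varphi\|_{C^2(\partial\Omega)}\varepsilon^{(\alpha-1)/2}$ for problem \eqref{global} with two balls of arbitrary radii. The exponent cannot be improved.

\begin{theorem}\label{lower}
Let $n\ge3$, $\varepsilon\in(0,1/4)$, $\Omega=B_5$, and $\varphi=x_1$. Let $D_1,D_2$ be the unit balls centered at $(0',\pm(1+\varepsilon/2))$. Then the solution $u\in H^1(\widetilde\Omega)$ of \eqref{global} satisfies
\[
\|\nabla u\|_{L^\infty(\widetilde\Omega\cap B_{2\sqrt\varepsilon})}\ge\frac1{C}\,\varepsilon^{\frac{\alpha-1}2},
\]
where $C>0$ depends only on $n$.
\end{theorem}

Here is the idea of the proof of Theorem \ref{upper}. Suppose that the width of the gap at distance $r$ from some vertical axis is nearly proportional to $r^m$. We show that the energy within distance $r$ of the axis then decays at least like $r^\kappa$, where
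\[
\kappa=\sqrt{(n-3+m)^2+4(n-2)}.
\]
Given $x$, put $\rho=(\varepsilon+|x'|^2)^{1/2}$. Around the origin, from radius $R_0/2$ down to radius $2\rho$, we have $m=2$ and $\kappa=n-1+2\alpha$. Around $x$, from radius $\rho$ down to radius $\rho^2$, we have $m=0$ and $\kappa=n-1$. At scale $\rho^2$ the gap is no longer narrow, and the classical local gradient estimate gives
\[
|\nabla u(x)|^2\le C\rho^{-2n}\cdot\rho^{n-1}\cdot\rho^{n-1+2\alpha}\,\|u\|_{L^\infty}^2=C\rho^{2\alpha-2}\|u\|_{L^\infty}^2.
\]

The tools behind the decay estimate are classical. Poincar\'e inequalities on cross sections give energy decay in work on Saint-Venant's principle \cite{Kn,OY} and on sharp H\"older exponents \cite{PS}. The algebra in Lemma \ref{mono}, including the splitting of the eigenvalue, is that of the Alt--Caffarelli--Friedman monotonicity formula \cite{ACF}, for one phase and in the effective dimension $n-1+m$. Our contribution is to carry out this computation directly in the gap, with integrable errors, and to observe that it yields both the sharp exponent and the passage to a pointwise bound. For Theorem \ref{lower} we take from \cite{DLY} the comparison with $x_1$ and the projection onto the first spherical harmonic. We replace the analysis of a second order ODE there by an integrating factor.

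Section \ref{sec2} contains the proof of Theorem \ref{upper}, and Section \ref{sec3} that of Theorem \ref{lower}.

\section{Proof of Theorem \ref{upper}}\label{sec2}

From regularity theory we use only the following standard local estimate for the Neumann problem; see, for instance, \cite{ADN,Lie}. Let $D=B_1\cap\{x_n>\psi(x')\}$, where $\psi(0')<0$ and $\|\nabla\psi\|_{C^{1,\gamma}}\le M$. Suppose that $w\in H^1(D)$ is harmonic and has zero Neumann data on the possibly empty set $B_1\cap\{x_n=\psi(x')\}$. Then $w$ is $C^2$ up to that set, and
\begin{equation}\label{classical}
|\nabla w(0)|\le C(n,\gamma,M)\|\nabla w\|_{L^2(D)}.
\end{equation}
In particular, a solution $u$ of \eqref{local} is $C^2$ up to $\Gamma_\pm$. This justifies the differentiations and integrations by parts below.

Let $\delta(x'):=\varepsilon+f(x')-g(x')$ be the width of the gap. For $z\in\bR^{n-1}$ and $0<r<R_0-|z|$, set
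\[
E(z,r):=\int_{\Omega_{R_0}\cap\{|x'-z|<r\}}|\nabla u|^2\,dx .
\]

\begin{proposition}\label{decay}
Let $n\ge3$ and let $u\in H^1(\Omega_{R_0})$ solve \eqref{local}. Let $m\in\{0,2\}$, $A,b>0$, and $0<r_1<r_2<R_0-|z|$. Assume that, whenever $r=|x'-z|\in[r_1,r_2]$,
\begin{equation}\label{hyp}
\Big|\frac{\delta(x')}{br^m}-1\Big|+\frac{\delta(x')}r+|\nabla f(x')|+|\nabla g(x')|
\le\omega(r):=A\Big[\Big(\frac{r_1}r\Big)^\gamma+\Big(\frac r{r_2}\Big)^\gamma\Big].
\end{equation}
Then
\[
E(z,r_1)\le C(n,\gamma,A)\Big(\frac{r_1}{r_2}\Big)^{\kappa}E(z,r_2),\qquad
\kappa:=\begin{cases}n-1&\text{if }m=0,\\ n-1+2\alpha&\text{if }m=2.\end{cases}
\]
\end{proposition}

For the proof we add a boundary term to the energy. Let $k:=n-3+m\ge0$. Put $\beta:=1$ if $m=0$, and $\beta:=\alpha$ if $m=2$. In both cases
\begin{equation}\label{beta}
\beta^2+k\beta=n-2,\qquad \kappa=k+2\beta.
\end{equation}
We parametrize the cross section $S_r:=\Omega_{R_0}\cap\{|x'-z|=r\}$ by
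\begin{equation}\label{coord}
x'=z+r\xi,\qquad x_n=-\frac\varepsilon2+g(x')+t\,\delta(x'),\qquad(\xi,t)\in\Sigma:=\bS^{n-2}\times(0,1).
\end{equation}
Its surface measure is $dS=r^{n-2}\delta\,d\xi\,dt$. Functions on $S_r$ are regarded as functions on $\Sigma$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the inner product and norm of $L^2(\Sigma,d\xi\,dt)$. Let $v(r,\xi,t):=u(x)$, and let $\bar v(r)$ be the mean of $v$ over $\Sigma$. Define
\[
E(r):=E(z,r),\qquad H(r):=br^k\|v-\bar v\|^2,\qquad \Phi(r):=2E(r)+kH(r).
\]

\begin{lemma}\label{mono}
There are positive constants $\omega_0$ and $C$, depending only on $n$, such that at every $r\in[r_1,r_2]$ with $\omega=\omega(r)\le\omega_0$,
\[
\Phi\le CrE'\qquad\text{and}\qquad r\Phi'\ge(\kappa-C\omega)\Phi.
\]
\end{lemma}

\begin{proof}
All constants in this proof depend only on $n$. Write
\[
u_r:=\xi\cdot\nabla_{x'}u,\qquad \nabla_\tau u:=\nabla_{x'}u-u_r\xi,\qquad q:=\frac{v-\bar v}{r}.
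\]
The chain rule and \eqref{hyp} give
\begin{equation}\label{chain}
|\partial_rv-u_r|+\Big|\frac{\nabla_\xi v}r-\nabla_\tau u\Big|+\Big|\frac{\partial_tv}r\Big|\le C\omega|\partial_nu|.
\end{equation}
Let $\tilde v(r,t)$ be the mean of $v$ over $\xi\in\bS^{n-2}$. The first nonzero eigenvalue of $-\Delta_{\bS^{n-2}}$ is $n-2$, so the Poincar\'e inequalities on $\bS^{n-2}$ and on $(0,1)$ yield
\[
\|v-\bar v\|^2=\|v-\tilde v\|^2+\|\tilde v-\bar v\|^2\le\frac1{n-2}\|\nabla_\xi v\|^2+\|\partial_tv\|^2.
\]
By \eqref{chain}, this implies $(n-2)\|q\|^2\le\|\nabla_\tau u\|^2+C\omega\|\nabla u\|^2$. Hence $\|q\|\le C\|\nabla u\|$. Moreover, by \eqref{beta} and the inequality $2\beta\langle q,u_r\rangle\le\|u_r\|^2+\beta^2\|q\|^2$,
\begin{equation}\label{key}
\beta\big(2\langle q,u_r\rangle+k\|q\|^2\big)\le\|u_r\|^2+(n-2)\|q\|^2\le(1+C\omega)\|\nabla u\|^2.
\end{equation}

Put $W:=br^{k+2}$. Then $H=W\|q\|^2$, and $r\,dS=(1+O(\omega))W\,d\xi\,dt$ by \eqref{hyp}. Therefore
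\begin{align*}
rE'&=r\int_{S_r}|\nabla u|^2\,dS=(1+O(\omega))W\|\nabla u\|^2,\\
E&=\int_{S_r}(u-\bar v(r))\,u_r\,dS=W\langle q,u_r\rangle+O(\omega)W\|\nabla u\|^2,\\
rH'&=kH+2W\langle q,\partial_rv\rangle=kH+2E+O(\omega)W\|\nabla u\|^2.
\end{align*}
The second line is Green's formula, in which $\Gamma_\pm$ contribute nothing. The third line uses $\langle q,1\rangle=0$, then \eqref{chain} and the second line. For small $\omega_0$, these identities and \eqref{key} show that
\[
\beta\Phi\le(1+C\omega)\,rE'\qquad\text{and}\qquad rH'\ge\Phi-C\omega\,rE'.
\]
This proves the first assertion. The second follows as well:
\[
r\Phi'=2rE'+k\,rH'\ge k\Phi+(2-C\omega)\,rE'\ge(k+2\beta-C\omega)\Phi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
Choose $L=L(n,\gamma,A)\ge1$ with $2AL^{-\gamma}\le\omega_0$. If $r_2\le2L^2r_1$, the claim holds because $E$ is nondecreasing. Otherwise, the mean value theorem gives $s\in(r_2/(2L),r_2/L)$ with $sE'(s)\le2E(r_2)$. On $[Lr_1,s]$ we have $\omega\le\omega_0$, and
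\[
\int_{r_1}^{r_2}\omega(r)\,\frac{dr}r\le\frac{2A}\gamma.
\]
We integrate the second inequality of Lemma \ref{mono} over $[Lr_1,s]$ and use the first one at $s$. This gives
\[
2E(r_1)\le\Phi(Lr_1)\le C\Big(\frac{Lr_1}s\Big)^\kappa\Phi(s)\le C\Big(\frac{r_1}{r_2}\Big)^\kappa E(r_2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We may assume $\|u\|_{L^\infty(\Omega_{R_0})}=1$. Testing \eqref{local} with $\eta^2u$, where $\eta=\eta(x')$ is a cutoff function, gives
\begin{equation}\label{cacc}
E(0',3R_0/4)\le C.
\end{equation}
Fix a point $p=(z,p_n)\in\Omega_{R_0/2}$, and set
\[
\rho:=(\varepsilon+|z|^2)^{1/2},\qquad\rho_0:=\min\{1,R_0/4\},\qquad \sigma:=\min\{\rho,\rho_0\}^2.
\]
By \eqref{fg2}, $\delta(z)\ge\rho^2/C\ge\sigma/C$. Since $f$ and $g$ are Lipschitz, the ball $B_{\sigma/C}(p)$ meets at most one of $\Gamma_\pm$ once $C$ is large enough. Rescaling \eqref{classical} to this ball, we get
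\begin{equation}\label{point}
|\nabla u(p)|^2\le C\sigma^{-n}E(z,\sigma).
\end{equation}
If $\rho\ge\rho_0$, then \eqref{goal} at $p$ follows from \eqref{cacc} and \eqref{point}. Assume now that $\rho<\rho_0$, so that $\sigma=\rho^2$. We apply Proposition \ref{decay} twice.

First take the center $0'$, with $m=2$, $b=a$, $r_1=2\rho$, and $r_2=R_0/2$. By \eqref{fg0} and \eqref{fg1}, the left-hand side of \eqref{hyp} is at most $C(\varepsilon/r^2+r^\gamma)$. Since $\varepsilon\le r_1^2$, \eqref{hyp} holds with $A=C$. With \eqref{cacc}, we obtain
\begin{equation}\label{first}
E(0',2\rho)\le C\rho^{n-1+2\alpha}.
\end{equation}

Next take the center $z$, with $m=0$, $b=\delta(z)$, $r_1=\rho^2$, and $r_2=\rho$. If $r=|x'-z|\in[\rho^2,\rho]$, then $|x'|\le2\rho$, and so
\[
|\nabla f(x')|+|\nabla g(x')|\le C\rho\le C\frac r\rho,\qquad
|\delta(x')-\delta(z)|\le C\rho r,\qquad \delta(x')\le C\rho^2.
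\]
Thus the left-hand side of \eqref{hyp} is at most $C(\rho^2/r+r/\rho)$, and again \eqref{hyp} holds with $A=C$. Hence
\begin{equation}\label{second}
E(z,\rho^2)\le C\rho^{n-1}E(z,\rho)\le C\rho^{n-1}E(0',2\rho).
\end{equation}
Combining \eqref{point}, \eqref{second}, and \eqref{first} gives $|\nabla u(p)|^2\le C\rho^{2\alpha-2}$, which is \eqref{goal}.
\end{proof}

\section{Optimality}\label{sec3}

In this section $f=-g=1-\sqrt{1-r^2}$, where $r=|x'|<1$, and the width $\delta=\delta(r)$ is radial. We use the coordinates \eqref{coord} with $z=0'$, and keep the notation $v$, $u_r$, $S_r$, $\langle\cdot,\cdot\rangle$, and $\|\cdot\|$. Constants depend only on $n$.

\begin{proof}[Proof of Theorem \ref{lower}]
\textbf{Step 1.} We compare $u$ with $x_1$, as in \cite{DLY}. The solution is smooth up to the boundary, satisfies $|u|\le5$, and is odd in $x_1$ by uniqueness. In $\widetilde\Omega\cap\{x_1>0\}$, the harmonic function $u-x_1$ vanishes on $\{x_1=0\}$ and on $\partial B_5$. On the rest of the boundary its outward normal derivative is $-\nu_1=x_1>0$, so its minimum is not attained there. Hence $u\ge x_1$ where $x_1>0$. Define
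\[
U(r):=\langle v,\xi_1\rangle,\qquad V(r):=r\langle u_r,\xi_1\rangle,\qquad \Psi:=V+(n-1+\alpha)U.
\]
By oddness, the comparison gives
\begin{equation}\label{Upos}
U(r)\ge\|\xi_1\|^2\,r\quad\text{for }0<r<1.
\end{equation}

\textbf{Step 2.} We derive a differential inequality for $\Psi$. The function $\xi_1=x_1/|x'|$ satisfies $\Delta\xi_1=-(n-2)\xi_1/|x'|^2$, and its normal derivative vanishes on $\Gamma_\pm$ and on each $S_r$. Apply Green's identity to $u$ and $\xi_1$ in $\Omega_r\setminus\overline{\Omega_s}$, and let $s\to0$. Since the area of $S_s$ tends to zero, we find
\[
r^{n-3}\delta(r)V(r)=\int_{S_r}u_r\,\xi_1\,dS=(n-2)\int_0^rs^{n-4}\delta(s)U(s)\,ds.
\]
In particular $V\ge0$, and so $\Psi\ge\max\{U,V\}$. From $\delta=\varepsilon+2-2\sqrt{1-r^2}$ we have $r\delta'\ge2(\delta-\varepsilon)$ and $\delta\ge r^2$. Differentiating the last identity therefore gives
\[
rV'=(n-2)U-\Big(n-3+\frac{r\delta'}\delta\Big)V\le(n-2)U-(n-1)V+\frac{2\varepsilon}{r^2}V.
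\]
For $r<1/4$, the chain rule and Theorem \ref{upper} with $R_0=1/2$ give $|\partial_rv-u_r|\le Cr|\partial_nu|\le Cr^\alpha$. Thus
\[
rU'\le V+Cr^{1+\alpha}.
\]
Since $\alpha(n-1+\alpha)=n-2$, these two inequalities combine to
\begin{equation}\label{Psi}
r\Psi'\le\Big(\alpha+\frac{2\varepsilon}{r^2}\Big)\Psi+Cr^{1+\alpha}\quad\text{for }0<r<1/4.
\end{equation}

\textbf{Step 3.} We integrate. By \eqref{Psi}, $(r^{-\alpha}e^{\varepsilon/r^2}\Psi)'\le C_1$ for $\sqrt\varepsilon\le r<1/4$, with $C_1=C_1(n)$. For such $r$, \eqref{Upos} yields
\[
e\,\varepsilon^{-\alpha/2}\Psi(\sqrt\varepsilon)\ge r^{-\alpha}\Psi(r)-C_1r\ge\|\xi_1\|^2r^{1-\alpha}-C_1r.
\]
Fix $r_0=r_0(n)\in(0,1/4)$ so that the right-hand side is positive at $r=r_0$. If $\sqrt\varepsilon\le r_0$, we conclude that
\begin{equation}\label{Psilower}
\Psi(\sqrt\varepsilon)\ge\varepsilon^{\alpha/2}/C.
\end{equation}
If $\sqrt\varepsilon>r_0$, then \eqref{Psilower} follows directly from \eqref{Upos}.

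Finally, each point of $S_r$ is joined to $\{x_1=0\}$, where $u$ vanishes, by a horizontal arc in $S_r$ of length at most $\pi r/2$. Hence $\Psi(r)\le Cr\sup_{S_r}|\nabla u|$. Since $S_{\sqrt\varepsilon}\subset\widetilde\Omega\cap B_{2\sqrt\varepsilon}$, the theorem follows from \eqref{Psilower}.
\end{proof}

\end{document}
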